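\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the $L^1_k\cap L^p_k$ theorems]{A short proof of the
$L^1_k\cap L^p_k$ theorems for the non-cutoff Boltzmann equation in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Duan, Sakamoto and Ueda on global
low-regularity solutions to the non-cutoff Boltzmann equation near equilibrium
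in $\R^3$, for data in $L^1_k\cap L^p_k$ with $3/2<p\le\infty$. It covers hard and
soft potentials, polynomial, exponential and mixed weights, uniqueness and
non-negativity. The only estimates quoted for the collision operator are four
standard unweighted ones. One integration by parts in velocity replaces the
macroscopic moment system, and one bounded time cutoff replaces the
time-frequency-velocity interpolation. The proof also gives the decay rate
$(1+t)^{-\frac32(1-\frac1p)}$ with no loss, and it allows the $L^p_k$ norm of the
data to be large when the $L^1_k$ norm is correspondingly small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Boltzmann equation without angular cutoff,
\begin{equation}\label{eq:B}
\pa_tF+v\cdot\nabla_xF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
for a density $F(t,x,v)\ge0$ with $t\ge0$ and $x,v\in\R^3$. Here
\begin{gather*}
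Q(G,F)(v)=\int_{\R^3}\int_{\mathbb S^2}B\,[G(u')F(v')-G(u)F(v)]\,d\omega\,du,\\
v'=\frac{v+u}2+\frac{|v-u|}2\,\omega,\qquad u'=\frac{v+u}2-\frac{|v-u|}2\,\omega .
\end{gather*}
The kernel is $B=|v-u|^\gamma b(\cos\theta)$, where
$\cos\theta=\omega\cdot(v-u)/|v-u|$. As usual, $b\ge0$ is supported in
$0<\theta\le\pi/2$ and is bounded away from $\theta=0$. Throughout,
\begin{equation}\label{ass}
\begin{gathered}
\sin\theta\,b(\cos\theta)\simeq\theta^{-1-2s}\ \text{ as }\theta\to0,\qquad 0<s<1,\\
\max\{-3,-3/2-2s\}<\gamma\le1 .
\end{gathered}
\end{equation}
The potential is called hard if $\gamma+2s\ge0$ and soft otherwise.

With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\mu^{1/2}f$, problem \eqref{eq:B} becomes
\begin{equation}\label{eq:f}
\pa_tf+v\cdot\nabla_xf+Lf=\Ga(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
where $\Ga(f,g)=\mu^{-1/2}Q(\mu^{1/2}f,\mu^{1/2}g)$ and
$Lg=-\Ga(\mu^{1/2},g)-\Ga(g,\mu^{1/2})$. The operator $L$ is symmetric. We write
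\[
\FP g=[a+b\cdot v+c(|v|^2-3)]\mu^{1/2}
\]
for the orthogonal projection onto its kernel, and $g^\perp=g-\FP g$. The
conservation laws give $\FP\Ga(g,g)=0$.

We next fix the norms. Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner
product of complex $L^2_v$, let $\jap v=(1+|v|^2)^{1/2}$, and put
$\nu=\jap v^{\gamma+2s}$. The dissipation norm of $L^2_{v,D}$ is
\[
\|g\|_D^2=\iiint B\mu(u)|g(v')-g(v)|^2
+\iiint B|g(u)|^2\big(\mu^{1/2}(v')-\mu^{1/2}(v)\big)^2 ,
\]
with all triple integrals taken in $d\omega\,du\,dv$. The dual norm, that of
$L^2_{v,*}$, is
\[
\|S\|_*=\sup\{|(S,h)|:\ h\in C_c^\infty,\ \|h\|_D\le1\}.
\]
Let $V$ be the Hilbert space of all $g\in L^2_v$ with $\|g\|_D<\infty$, so that
$V\subset L^2_v\subset V'$. We normalize the Fourier transform by
$f=\int e^{ik\cdot x}\hat f\,dk$. Norms beginning with $L^r_k$ are taken of $\hat f$,
from right to left. For instance, $\|f\|_{L^r_kL^\infty_IL^2_v}$ is the $L^r_k$ norm
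of $\sup_{t\in I}\|\hat f(t,k)\|$. The subscripts $T$ and $t$ stand for
$I=[0,T]$ and $I=[0,\infty)$.

The following estimates of Alexandre, Morimoto, Ukai, Xu and Yang are the only
ones for the collision operator that we take from the literature. They involve the
velocity variable alone, and they are also inputs of \cite{DSU}.

\begin{proposition}[\cite{AMUXY12,AMUXY13}]\label{prop:known}
Under \eqref{ass}, there is $\delta_0>0$ such that
\begin{gather}
(Lg,g)\ge\delta_0\|g^\perp\|_D^2,\label{K1}\\
\|\nu^{1/2}g\|+\|\jap v^{\gamma/2}g\|_{H^s}\lesssim\|g\|_D
\lesssim\|\nu^{1/2}g\|_{H^s},\label{K2}\\
|(\Ga(g,\mu^{1/2}),h)|\lesssim\|\mu^{1/1000}g\|\,\|\mu^{1/1000}h\|,\label{K3}\\
\|\Ga(f,g)\|_*\lesssim\|f\|\,\|g\|_D.\label{K4}
\end{gather}
\end{proposition}

These are Proposition 2.1, Proposition 2.2 and Lemma 2.15 of \cite{AMUXY12}, and
Theorem 1.2 of \cite{AMUXY13}. They imply $\|Lg\|_*\lesssim\|g\|_D$.

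Let us review the earlier work. Global solutions near $\mu$ go back to Ukai
\cite{Uk} in the cutoff case. Without cutoff they were constructed in Sobolev spaces
in \cite{GS,AMUXY12}, and optimal whole-space decay rates were found in
\cite{Str,SS}. Duan, Liu, Sakamoto and Strain \cite{DLSS} lowered the spatial
regularity on the torus to the Wiener algebra $L^1_k$. In $\R^3$ the dissipation of
$\FP f$ degenerates at $k=0$. Duan, Sakamoto and Ueda \cite{DSU} overcame this by
also propagating an $L^p_k$ norm with $p>3/2$. Their proof combines local existence,
a thirteen-moment system, and a bootstrap on the time decay of $\FP f$ inspired by
\cite{KNN}. For soft potentials it also uses weighted collision estimates from the
literature and an interpolation in $(t,k,v)$.

The closest later work, and the simplest treatment known to us, is that of Cao and
Carrapatoso \cite{CC}. In a study of the hydrodynamic limit, they replaced the
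bootstrap by a global contraction based on hypocoercive estimates for each Fourier
mode. We follow them in this. Their Theorem 2.1 is stated for $\gamma+2s>-1$ and
polynomial weights, and it gives decay in the unweighted norm at any rate below
$\frac32(1-\frac1p)$. Perturbations with polynomial tails are treated in \cite{CG}.
Our purpose is to prove the whole of the results of \cite{DSU} by a shorter route.

\section{Main results}

Put $\rho=|k|/\jap k$. For a weight $w(v)$, a frequency $k$ and a function
$g(t,v)$, let
\[
\CD_w=\|wg^\perp\|_D^2+\rho^2\|\FP g\|^2,\qquad
N_w[g]=\sup_{t\ge0}\|wg\|+\Big(\int_0^\infty\CD_w\,dt\Big)^{1/2}.
\]
For $f(t,x,v)$ and $1\le r\le\infty$, let $\|f\|_{X^r_w}$ be the $L^r_k$ norm of
$N_w[\hat f(\cdot,k)]$. We omit $w$ when $w=1$. Thus
\[
\|f\|_{X^r_w}\simeq\|wf\|_{L^r_kL^\infty_tL^2_v}+\|wf^\perp\|_{L^r_kL^2_tL^2_{v,D}}
+\Big\|\frac{|\nabla_x|}{\jap{\nabla_x}}(a,b,c)\Big\|_{L^r_kL^2_t},
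\]
which is the quantity estimated in \cite{DSU}. For data we abbreviate
$\|f_0\|_r=\|f_0\|_{L^r_kL^2_v}$. A \emph{global mild solution} of \eqref{eq:f} is a
function $f$ that lies in $L^1_kL^\infty_TL^2_v\cap L^1_kL^2_TL^2_{v,D}$ for every
finite $T$ and satisfies the Fourier transform of \eqref{eq:f} weakly for almost
every $k$. In both theorems,
\[
\frac32<p\le\infty,\qquad \frac1p+\frac1{p'}=1,\qquad \alpha=\frac3{2p'} .
\]

\begin{theorem}[Hard potentials]\label{thm:hard}
Assume \eqref{ass} and $\gamma+2s\ge0$. For every $K>0$ there is $\epsilon_1>0$ with
the following property. If $\mu+\mu^{1/2}f_0\ge0$, $\|f_0\|_1\le\epsilon_1$ and
$\|f_0\|_p\le K$, then \eqref{eq:f} has a unique global mild solution. It satisfies
$\mu+\mu^{1/2}f\ge0$ and
\begin{align}
\|f\|_{X^p}&\le C\|f_0\|_p,\label{h1}\\
\|\mathbf 1_{t\ge\tau}f\|_{X^1}&\le C(1+\tau)^{-\alpha}(\|f_0\|_1+\|f_0\|_p)
&&(\tau\ge0),\label{h2}\\
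\|(1+t)^{\sigma/2}f\|_{X^1}&\le C_\sigma(\|f_0\|_1+\|f_0\|_p)
&&(\sigma<2\alpha).\label{h3}
\end{align}
\end{theorem}

For soft potentials the weights are
\begin{equation}\label{weight}
w_{\ell,q}(v)=\jap v^{\ell|\gamma+2s|}e^{q\jap v/4},\qquad \ell\ge0,\quad q\ge0.
\end{equation}

\begin{theorem}[Soft potentials]\label{thm:soft}
Assume \eqref{ass} and $\gamma+2s<0$. Let $\ell,q\ge0$ and $j>\alpha$, and put
$w=w_{\ell,q}$ and $W=w_{\ell+j,q}$. For every $K>0$ there is $\epsilon_2>0$ with
the following property. If $\mu+\mu^{1/2}f_0\ge0$, $\|Wf_0\|_1\le\epsilon_2$ and
$\|Wf_0\|_p\le K$, then \eqref{eq:f} has a unique global mild solution. It satisfies
$\mu+\mu^{1/2}f\ge0$ and
\begin{align}
\|f\|_{X^p_w}&\le C\|Wf_0\|_p,\label{s1}\\
\|\mathbf 1_{t\ge\tau}f\|_{X^1_w}&\le C(1+\tau)^{-\alpha}(\|Wf_0\|_1+\|Wf_0\|_p)
&&(\tau\ge0),\label{s2}\\
\|(1+t)^{\sigma/2}f\|_{X^1_w}&\le C_\sigma(\|Wf_0\|_1+\|Wf_0\|_p)
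&&(\sigma<2\alpha).\label{s3}
\end{align}
\end{theorem}

We make two remarks. First, these statements contain Theorems 2.1 and 2.2 of
\cite{DSU}, whose conclusions are \eqref{h1}, \eqref{h3}, \eqref{s1} and \eqref{s3}
with $\sigma=2\alpha-2\varepsilon$. There both norms of the data are small,
$\varepsilon$ is so small that $\sigma>1>\varepsilon$, and $j>\sigma/(2r)$ for some
$0<r<p'\varepsilon/(3+p')$. This forces $j>\alpha\sigma/\varepsilon>\alpha$. The
additional condition on $\ell$ imposed there for $q=0$ is not needed here.

Second, \eqref{h2} and \eqref{s2} give
$\|f(t)\|_{L^1_kL^2_v}\lesssim(1+t)^{-\alpha}$, the rate of the heat equation. Whether
the loss $\varepsilon$ in this rate can be removed was left open in \cite{DSU}. So
was the question whether the $L^p_k$ norm must be small. It need not be, although our
threshold for the $L^1_k$ norm depends on $K$.

The proof rests on the following points.
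\begin{enumerate}
\item[(a)] The dissipation of $\FP f$ comes from the commutator
$[k\cdot\nabla_v,v\cdot k]=|k|^2$. We take the mixed term $(\nabla_xf,\nabla_vf)$ of
$H^1$ hypocoercivity \cite{MN,Vil} and compress it to finitely many Hermite
functions. The result is an explicit compensating function in the sense of Kawashima
\cite{Ka}. No equation for $a$, $b$ or $c$ is written.

\item[(b)] Since $|k|^{-1}\in L^{p'}_{\rm loc}$, the $X^1$ and $X^p$ norms already
control $\FP f$ in $L^1_kL^2_t$. Existence therefore needs no decay, and one
contraction gives it, as in \cite{CC}.

\item[(c)] Decay is read off afterwards by multiplying the energy inequality by
$\min\{1,t/\tau\}^{2j}$. This is a variant of the time-weighted method of
\cite{KNN,DSU}, with velocity weight traded for decay as in \cite{SG}. One elementary
inequality handles both small $k$ and large $v$.

\item[(d)] All the weights \eqref{weight} are treated at once. They are essentially
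constant on unit cubes, so the weighted trilinear estimate follows from \eqref{K4}
and a partition of unity. We weight $f^\perp$ at low frequencies and $f$ at high
frequencies, following Strain \cite{Str}.

\item[(e)] Non-negativity is proved by testing with the negative part, as in
\cite{AMUXY11,MS}. We do this on the solution itself, so no positivity-preserving
iteration is needed.
\end{enumerate}

Below, $c$ and $C$ are positive constants independent of $k$, $t$, $\tau$ and the
data. They may depend on $B$, $p$ and the weights.

\section{Estimates for the hard potential case}

This section proves Theorem \ref{thm:hard}. The sign of $\gamma+2s$ is used only in
Subsection \ref{ss:time}. Fix $p_0$ with $3/2<p_0<p$, and put
\[
\|f\|_{X_w}=\|f\|_{X^1_w}+\|f\|_{X^{p_0}_w}.
\]

\subsection{Trilinear estimates}

The change of variables $(v,u)\leftrightarrow(v',u')$ preserves
$B\,d\omega\,du\,dv$. For $f,g,h\in C_c^\infty$ it gives
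\begin{equation}\label{weak}
(\Ga(f,g),h)=\iiint Bf(u)g(v)\big[\mu^{1/2}(u')\bar h(v')-\mu^{1/2}(u)\bar h(v)\big],
\end{equation}
as a principal value at $\theta=0$. Let $d=|v'-v|=|u'-u|=|v-u|\sin(\theta/2)$.
Rescaling $\theta$, and then using $\gamma+2s>-3$, we get
\begin{equation}\label{kernel}
\begin{gathered}
\int B\min\{1,d^2\}\,d\omega\lesssim|v-u|^{\gamma+2s},\\
\iint B\mu^{1/4}(u)\min\{1,d^2\}\,d\omega\,du\lesssim\nu(v).
\end{gathered}
\end{equation}
Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$, and put
$\zeta_R(v)=\zeta(v/R)$.

\begin{lemma}\label{lem:mult}
If $m=(m_n):\R^3\to\ell^2$ is bounded and Lipschitz, then
\[
\sum_n\|m_ng\|_D^2\lesssim\|m\|_{W^{1,\infty}}^2\|g\|_D^2 .
\]
Moreover, $\zeta_Rg\to g$ in $V$ for each $g\in V$, and $C_c^\infty$ is dense in $V$.
\end{lemma}

\begin{proof}
The second integral in $\|\cdot\|_D^2$ is harmless. For the first, write
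\[
(mg)(v')-(mg)(v)=m(v')\,[g(v')-g(v)]+[m(v')-m(v)]\,g(v),
\]
and use \eqref{kernel} and \eqref{K2}. The same identity with $m=1-\zeta_R$ gives
$\zeta_Rg\to g$ by dominated convergence. On functions supported in a fixed ball the
norm of $V$ is equivalent to that of $H^s$ by \eqref{K2}, so we may then mollify.
\end{proof}

\begin{lemma}\label{lem:tri}
For $1\le r\le\infty$ and any time interval $I$,
\begin{gather}
\|\Ga(f,g)\|_{L^r_kL^2_IL^2_{v,*}}\lesssim
\|f\|_{L^r_kL^\infty_IL^2_v}\|g\|_{L^1_kL^2_IL^2_{v,D}},\label{tri1}\\
\|g\|_{L^1_kL^2_tL^2_{v,D}}\lesssim\|g\|_X.\label{tri2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{K4},
\[
\|\widehat{\Ga(f,g)}(t,k)\|_*\lesssim\int\|\hat f(t,k-l)\|\,\|\hat g(t,l)\|_D\,dl .
\]
Minkowski's inequality in $t$ and Young's inequality in $k$ give \eqref{tri1}.
Next, $\|\hat g(\cdot,k)\|_{L^2_tL^2_{v,D}}\lesssim\rho^{-1}N[\hat g(\cdot,k)]$. Since
$p_0'<3$, we have $\rho^{-1}\le1+|k|^{-1}\in L^\infty+L^{p_0'}$, and H\"older's
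inequality gives \eqref{tri2}.
\end{proof}

\subsection{Macroscopic estimate and global existence}

For fixed $k$, consider
\begin{equation}\label{lin}
\pa_tg+iv\cdot k\,g+Lg=S,\qquad g(0)=g_0\in L^2_v,
\end{equation}
where $\FP S=0$ and $\|S\|_*\in L^2_{\rm loc}[0,\infty)$. Lemma \ref{lem:lions} in the
Appendix provides a unique solution and justifies the energy identity.

\begin{lemma}\label{lem:macro}
There is a quadratic form $\CE\simeq\|g\|^2$, with constants independent of $k$,
such that the solution of \eqref{lin} satisfies
\begin{equation}\label{energy}
\frac{d}{dt}\CE+c\,\CD\le C\|S\|_*^2 .
\end{equation}
In particular, $N[g]\lesssim\|g_0\|+\|S\|_{L^2_tL^2_{v,*}}$.
\end{lemma}

\begin{proof}
Since $(S,g)=(S,g^\perp)$, the energy identity and \eqref{K1} give
\begin{equation}\label{micro}
\frac d{dt}\|g\|^2+\delta_0\|g^\perp\|_D^2\le C\|S\|_*^2 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the space of polynomials of degree at
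most three times $\mu^{1/2}$. Define the self-adjoint operator
\[
M=-\frac{i}{\jap k^2}\,\Pi\,(k\cdot\nabla_v)\,\Pi .
\]
If $\phi\in\ker L$, then $\phi$ and $k\cdot\nabla_v\phi$ lie in the range of $\Pi$.
Hence
\begin{equation}\label{comm}
\re(iv\cdot k\,\phi,M\phi)
=-\frac1{2\jap k^2}\int(v\cdot k)\,k\cdot\nabla_v|\phi|^2\,dv
=\frac{\rho^2}2\|\phi\|^2 .
\end{equation}
The range of $\Pi$ is a finite-dimensional space of Schwartz functions. By \eqref{K2},
therefore,
\[
\|Mh\|\lesssim\|h\|,\qquad\|Mh\|_D\lesssim\rho\|h\|_D,\qquad
|(iv\cdot k\,h_1,Mh_2)|\lesssim\rho^2\|h_1\|_D\|h_2\|_D .
\]
Test \eqref{lin} with $Mg$, and apply \eqref{comm} to $\phi=\FP g$. Every other term
contains $S$ or $g^\perp$, so
\[
\frac12\frac d{dt}(g,Mg)+\frac{\rho^2}2\|\FP g\|^2
\le C\big(\|S\|_*+\|g^\perp\|_D\big)\,\rho\big(\|g^\perp\|_D+\|\FP g\|\big).
\]
Absorb $\rho\|\FP g\|$ by Young's inequality and add a small multiple of the result to
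\eqref{micro}. This proves \eqref{energy} for $\CE=\|g\|^2+\kappa(g,Mg)$ with
$\kappa>0$ small.
\end{proof}

\begin{proposition}\label{prop:exist}
There is $\delta_1>0$ such that, if $\|f_0\|_1+\|f_0\|_{p_0}\le\delta_1$, then
\eqref{eq:f} has a unique global mild solution, and
\begin{equation}\label{Xr}
\|f\|_{X^r}\le C\|f_0\|_r\qquad(1\le r\le\infty).
\end{equation}
The map $f_0\mapsto f$ is Lipschitz from this ball of data into $X$.
\end{proposition}

\begin{proof}
For $f\in X$, define $\Phi f$ by solving \eqref{lin} for each $k$, with
$g_0=\hat f_0(k)$ and $S=\widehat{\Ga(f,f)}(k)$. We have $\FP S=0$ and
\[
\Ga(f,f)-\Ga(g,g)=\Ga(f-g,f)+\Ga(g,f-g).
\]
Lemmas \ref{lem:tri} and \ref{lem:macro} thus give
\begin{equation}\label{Phi}
\begin{aligned}
\|\Phi f\|_{X^r}&\le C_1\|f_0\|_r+C_1\|f\|_{X^r}\|f\|_X,\\
\|\Phi f-\Phi g\|_X&\le C_1(\|f\|_X+\|g\|_X)\|f-g\|_X .
\end{aligned}
\end{equation}
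If $8C_1^2\delta_1\le1$, then $\Phi$ is a contraction, with constant $1/2$, of the
ball of radius $2C_1\delta_1$ in $X$. Its fixed point $f$ is a mild solution by
\eqref{tri2}, and it depends on $f_0$ in a Lipschitz way. The iterates $\Phi^n0$ are
real valued and satisfy $\|\Phi^n0\|_{X^r}\le2C_1\|f_0\|_r$ by induction. Fatou's
lemma gives \eqref{Xr}.

Let $\tilde f$ be any mild solution with the same data, and put $h=\tilde f-f$.
Suppose that $h(t_0)=0$. On an interval $I=[t_0,t_1]$ of length at most one, let
\[
Y=\|h\|_{L^1_kL^\infty_IL^2_v}+\|h\|_{L^1_kL^2_IL^2_{v,D}} .
\]
The source for $h$ is $\Ga(h,\tilde f)+\Ga(f,h)$. By \eqref{micro} and \eqref{tri1},
\[
Y\le C\big(\|\tilde f\|_{L^1_kL^2_IL^2_{v,D}}+\|f\|_X\big)Y .
\]
The first norm on the right tends to zero as $t_1\downarrow t_0$, and the second is
small if $\delta_1$ is. So $h=0$ on $I$ for some $t_1>t_0$. As $h$ is continuous in
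time, $h\equiv0$.
\end{proof}

\subsection{Time-weighted estimates}\label{ss:time}

Fix $j>\alpha$; for hard potentials $j=2$ will do. For $\tau\ge1$, let
\[
\chi(t)=\min\{1,t/\tau\}^{j}.
\]
For all $\lambda,\eta>0$ we have
\begin{equation}\label{chi}
(\chi^2)'\le\eta\lambda\chi^2+C_\eta\lambda(\lambda\tau)^{-2j}.
\end{equation}
Indeed, the left side is $2jt^{2j-1}\tau^{-2j}$ for $t<\tau$ and zero afterwards, and
$2j>1$. The first term on the right bounds it when $t\ge2j/(\eta\lambda)$, and the
second does otherwise.

\begin{lemma}\label{lem:time}
If $\gamma+2s\ge0$, the solution of \eqref{lin} satisfies
\[
N[\chi g]\lesssim\|\chi S\|_{L^2_tL^2_{v,*}}+(1+\rho^2\tau)^{-j}N[g].
\]
\end{lemma}

\begin{proof}
Since $\nu\ge1$, \eqref{K2} gives $\rho^2\CE\lesssim\CD$. Multiply \eqref{energy} by
$\chi^2$, and use \eqref{chi} with $\lambda=\rho^2$ and $\eta$ small. We obtain
\[
\frac d{dt}(\chi^2\CE)+c\chi^2\CD\le C\|\chi S\|_*^2+C(\rho^2\tau)^{-2j}\CD .
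\]
As $\chi(0)=0$, integration proves the claim when $\rho^2\tau\ge1$. When
$\rho^2\tau<1$ it follows from $N[\chi g]\le N[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By H\"older's inequality,
$\|f_0\|_{p_0}\le\epsilon_1^\vartheta K^{1-\vartheta}$ for some $\vartheta\in(0,1)$.
For small $\epsilon_1$, Proposition \ref{prop:exist} therefore gives existence,
uniqueness and \eqref{h1}, with $\|f\|_X$ as small as we like. Non-negativity is
Proposition \ref{prop:pos} below.

Next, $(1+\rho^2\tau)^{-j}\lesssim\tau^{-j}+(1+\tau|k|^2)^{-j}$. Because $2jp'>3$, the
last function has $L^{p'}_k$ norm $C\tau^{-\alpha}$. Apply Lemma \ref{lem:time} with
$\chi S=\widehat{\Ga(\chi f,f)}$, integrate in $k$, and use Lemma \ref{lem:tri}:
\begin{equation}\label{decay}
\|\chi f\|_{X^1}\le C\|f\|_X\|\chi f\|_{X^1}
+C\tau^{-\alpha}\big(\|f\|_{X^1}+\|f\|_{X^p}\big).
\end{equation}
The left side is finite since $\chi\le1$, so the first term on the right can be
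absorbed. With \eqref{Xr} and $\mathbf 1_{t\ge\tau}\le\chi$, this proves \eqref{h2} for
$\tau\ge1$. For $\tau<1$ it is contained in \eqref{Xr}. Finally,
\[
(1+t)^{\sigma/2}\lesssim1+\sum_{n\ge0}2^{n\sigma/2}\mathbf 1_{t\ge2^n},
\]
so \eqref{h3} follows from \eqref{h2} and
$\sum_n2^{n(\sigma/2-\alpha)}<\infty$.
\end{proof}

\section{Estimates for the soft potential case}

Now let $\gamma+2s<0$, so that $\nu\le1$. We prove weighted versions of \eqref{K4},
Lemma \ref{lem:macro} and Lemma \ref{lem:time}, after which the preceding argument
applies.

\subsection{Estimates with velocity weight}

Let $w$ be any weight of the form \eqref{weight}. Then $\log w$ is a Lipschitz
function of $\jap v$, and $w(v')\le w(v)w(u)$ because $|v'|^2\le|v|^2+|u|^2$. Since
$1/w$ is bounded and Lipschitz, Lemma \ref{lem:mult} gives
$\|g\|_D\lesssim\|wg\|_D$ and $\|S\|_*\lesssim\|wS\|_*$.

\begin{lemma}\label{lem:weight}
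For $wf\in L^2_v$ and $wg\in V$,
\begin{gather}
\|w\Ga(f,g)\|_*\lesssim\|wf\|\,\|wg\|_D,\label{W1}\\
\re(wLg,wg)\ge c\|wg\|_D^2-C\|\nu^{1/2}g\|^2.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
By density we may take $f,g,h\in C_c^\infty$. Choose non-negative
$\phi,\tilde\phi\in C_c^\infty$ whose translates $\phi_n,\tilde\phi_n$ by
$n\in\mathbb Z^3$ satisfy $\sum_n\phi_n=1$, $\tilde\phi_n\le1$, and $\tilde\phi_n=1$
within distance one of the support of $\phi_n$. Then
\[
(\Ga(f,g),wh)=\sum_n(\Ga(f,\phi_ng),\tilde\phi_nwh)
+\sum_n(\Ga(f,\phi_ng),(1-\tilde\phi_n)wh)=:I_1+I_2 .
\]
The families $m_n=w(n)\phi_n/w$ and $\tilde m_n=w\tilde\phi_n/w(n)$ are uniformly
bounded and Lipschitz, and their supports have bounded overlap. By \eqref{K4} and
Lemma \ref{lem:mult},
\[
|I_1|\lesssim\|f\|\sum_n\|m_nwg\|_D\|\tilde m_nh\|_D\lesssim\|f\|\,\|wg\|_D\|h\|_D .
\]
In $I_2$ the second term of \eqref{weak} vanishes, and only $d\ge1$ contributes to the
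first. Using $w(v')\le w(v)w(u)$ and the Cauchy--Schwarz inequality,
\[
|I_2|^2\le\iiint_{d\ge1}B\mu^{1/2}(u')|(wf)(u)|^2|(wg)(v)|^2
\cdot\iiint_{d\ge1}B\mu^{1/2}(u')|h(v')|^2 .
\]
The second factor is $O(\|\nu^{1/2}h\|^2)$ by the change of variables and
\eqref{kernel}. In the first, $|v-u|\ge1$ and $|v-u'|\le|v-u|$, so
$\jap v\le2\jap{u'}|v-u|$. Hence
\[
\mu^{1/2}(u')\lesssim\jap{u'}^{\gamma+2s}\lesssim\nu(v)|v-u|^{-\gamma-2s},
\]
and \eqref{kernel} bounds the first factor by $C\|wf\|^2\|\nu^{1/2}wg\|^2$. With
\eqref{K2}, this proves \eqref{W1}.

For \eqref{W2}, put $G=wg$ and $Z=\|\jap v^{-1}\nu^{1/2}G\|$. By \eqref{K3},
\[
(wLg,G)=(LG,G)-J+O(Z^2),\qquad
J=(\Ga(\mu^{1/2},g),wG)-(\Ga(\mu^{1/2},G),G).
\]
Let $\psi=\log w(v')-\log w(v)$. Applying \eqref{weak} and symmetrizing under
$(v,u)\leftrightarrow(v',u')$, we find
\[
\re J=\iiint B\mu^{1/2}(u)\mu^{1/2}(u')(\cosh\psi-1)\re\big(G(v)\bar G(v')\big).
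\]
We have $|\psi|\lesssim d\le|u|+|u'|$. Conservation of energy also gives
\[
|\psi|\lesssim|\jap{v'}-\jap v|=\frac{\big||u'|^2-|u|^2\big|}{\jap{v'}+\jap v}
\le\frac{d\,(|u|+|u'|)}{\jap v}.
\]
Since $0\le\cosh\psi-1\le\psi^2e^{|\psi|}$, it follows that
\[
\mu^{1/2}(u)\mu^{1/2}(u')(\cosh\psi-1)\lesssim\mu^{1/4}(u)\min\{1,d^2\}\jap v^{-2}.
\]
By symmetry we may replace $|G(v)G(v')|$ with $|G(v)|^2$, and then
$|\re J|\lesssim Z^2$ by \eqref{kernel}. As $\|\FP G\|_D\lesssim Z$, \eqref{K1} yields
$\re(wLg,G)\ge c\|G\|_D^2-CZ^2$. Finally,
\[
Z^2\le CR^{-2}\|G\|_D^2+C_R\|\nu^{1/2}g\|^2,
\]
and we take $R$ large.
\end{proof}

\begin{lemma}\label{lem:wenergy}
If $wg_0\in L^2_v$ and $\|wS\|_*\in L^2_{\rm loc}[0,\infty)$, the solution of
\eqref{lin} satisfies
\begin{equation}\label{wenergy}
\frac d{dt}\CE_w+c\,\CD_w\le C\|wS\|_*^2
\end{equation}
for a quadratic form $\CE_w\simeq\|wg\|^2$, uniformly in $k$. In particular,
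$N_w[g]\lesssim\|wg_0\|+\|wS\|_{L^2_tL^2_{v,*}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weight}, the operator $A=wLw^{-1}$ satisfies the hypotheses of Lemma
\ref{lem:lions}. By uniqueness, $wg$ is the solution that this lemma gives for the
data $wg_0$ and $wS$. Thus $wg\in L^2_{\rm loc}([0,\infty);V)$, and the weighted
energy identity is available.

Let $z=g^\perp$ if $|k|\le1$, and $z=g$ if $|k|>1$. Then
\[
\pa_tz+iv\cdot k\,z+Lz=S+H,\qquad
H=\mathbf 1_{|k|\le1}\big\{\FP(iv\cdot k\,g)-iv\cdot k\,\FP g\big\}.
\]
The range of $\FP$ consists of functions with Gaussian decay, so
$\|wH\|_*\lesssim\rho\|g\|_D$. Since $\rho\simeq1$ for $|k|>1$, we get
$\|z\|_D^2+\|wH\|_*^2\lesssim\CD$ for all $k$. Testing with $w^2z$ and using
\eqref{W2} gives
\[
\frac d{dt}\|wz\|^2+c\|wz\|_D^2\le C\|wS\|_*^2+C\CD .
\]
Add a small multiple $\kappa'$ of this to \eqref{energy}, and put
$\CE_w=\CE+\kappa'\|wz\|^2$. Because $\|w\FP g\|+\|w\FP g\|_D\lesssim\|\FP g\|$, we have
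$\CE_w\simeq\|wg\|^2$ and $\CD+\|wz\|_D^2\gtrsim\CD_w$.
\end{proof}

\subsection{Time-weighted estimates}

Let $w$, $j$ and $W=\nu^{-j}w$ be as in Theorem \ref{thm:soft}, and let $\chi$ be as
in Subsection \ref{ss:time}. Lemma \ref{lem:mult}, applied to $\nu^j$, shows that
$N_w\lesssim N_W$.

\begin{lemma}\label{lem:wtime}
Under the assumptions of Lemma \ref{lem:wenergy},
\[
N_w[\chi g]\lesssim\|\chi wS\|_{L^2_tL^2_{v,*}}+(1+\rho^2\tau)^{-j}N_W[g].
\]
\end{lemma}

\begin{proof}
We have $\CE_w\lesssim\|\FP g\|^2+\int|wg^\perp|^2\,dv$. Use \eqref{chi} with
$\lambda=\rho^2$ for the first term, and with $\lambda=\nu(v)$ under the integral sign
for the second. By \eqref{K2} and $\rho\le1$,
\begin{align*}
(\chi^2)'\CE_w
&\le C\eta\chi^2\CD_w+C_\eta(\rho^2\tau)^{-2j}\rho^2\|\FP g\|^2
+C_\eta\tau^{-2j}\|\nu^{1/2}Wg^\perp\|^2\\
&\le C\eta\chi^2\CD_w+C_\eta(\rho^2\tau)^{-2j}\CD_W .
\end{align*}
If $\rho^2\tau\ge1$, multiply \eqref{wenergy} by $\chi^2$, take $\eta$ small and
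integrate. If $\rho^2\tau<1$, use $N_w[\chi g]\le N_w[g]\lesssim N_W[g]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:soft}]
As before, $\|Wf_0\|_1+\|Wf_0\|_{p_0}$ is small when $\epsilon_2$ is. Since $W\ge1$,
Propositions \ref{prop:exist} and \ref{prop:pos} give a unique mild solution, and
$\mu+\mu^{1/2}f\ge0$.

With \eqref{W1} in place of \eqref{K4}, the proof of Lemma \ref{lem:tri} gives
\[
\|w\Ga(f,g)\|_{L^r_kL^2_tL^2_{v,*}}\lesssim\|f\|_{X^r_w}\|g\|_{X_w},
\]
and likewise for $W$. By Lemma \ref{lem:wenergy}, the inequalities \eqref{Phi} then
hold with $X^r_W$, $X_W$ and $Wf_0$. So the iterates $\Phi^n0$ also converge to $f$ in
$X_W$, and
\[
\|f\|_{X^r_w}\lesssim\|f\|_{X^r_W}\lesssim\|Wf_0\|_r\qquad(1\le r\le\infty).
\]
This includes \eqref{s1}. By Lemma \ref{lem:wtime}, inequality \eqref{decay} becomes
\[
\|\chi f\|_{X^1_w}\le C\|f\|_{X_w}\|\chi f\|_{X^1_w}
+C\tau^{-\alpha}\big(\|f\|_{X^1_W}+\|f\|_{X^p_W}\big).
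\]
Absorbing the first term gives \eqref{s2}, and the same dyadic sum as before gives
\eqref{s3}.
\end{proof}

\section{Appendix}

Two points remain. Neither depends on the sign of $\gamma+2s$.

\subsection{Solvability of the linear problem}

\begin{lemma}\label{lem:lions}
Let $A:V\to V'$ be bounded, with $\re(Ag,g)\ge c\|g\|_D^2-C\|g\|^2$. For $k\in\R^3$,
$g_0\in L^2_v$ and $S\in L^2(0,T;V')$, the problem
\[
\pa_tg+iv\cdot k\,g+Ag=S,\qquad g(0)=g_0,
\]
has a unique weak solution in $L^2(0,T;V)$. It belongs to $C([0,T];L^2_v)$, and
$\frac d{dt}\|g\|^2=2\re(S-Ag,g)$.
\end{lemma}

\begin{proof}
For $k=0$ this is the classical theorem of J.-L.~Lions; see \cite[Theorem 10.9]{Br}
and \cite[Chapter 3]{LM}. Apply that case to $A+i\zeta_R\,v\cdot k$. The added term
drops out of the energy identity, so the solutions are bounded in $L^2(0,T;V)$
uniformly in $R$. A weak limit solves the problem.

If $g$ is any solution in $L^2(0,T;V)$, then $\pa_t(\zeta_Rg)\in L^2(0,T;V')$. The case
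$k=0$, applied to $\zeta_Rg$, shows that $\zeta_Rg$ is continuous in $L^2_v$ and
\[
\|\zeta_Rg(t)\|^2=\|\zeta_Rg_0\|^2+2\re\int_0^t(S-Ag,\zeta_R^2g)\,dt' .
\]
Letting $R\to\infty$ by Lemma \ref{lem:mult} gives the energy identity. Thus $g$ is
weakly continuous with continuous norm, hence continuous. Gronwall's inequality gives
uniqueness.
\end{proof}

By uniqueness and the energy bound, the solution is a weakly continuous function of
$(k,g_0,S)$. In particular, the functions defined mode by mode above are measurable in
$k$.

\subsection{Proof of non-negativity}

\begin{proposition}\label{prop:pos}
If $\delta_1$ is small enough and $\mu^{1/2}+f_0\ge0$, then the solution in
Proposition \ref{prop:exist} satisfies $\mu^{1/2}+f\ge0$.
\end{proposition}

\begin{proof}
Write $y^\pm=\max\{\pm y,0\}$ and $\CQ f=-Lf+\Ga(f,f)$.

\smallskip
\noindent\textbf{Step 1: Reduction to $L^2$ data.}
The data $e^{-|x|^2/n}f_0$ satisfy the same sign condition. Their Fourier transforms
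are convolutions of $\hat f_0$ with an approximate identity. So they obey the same
smallness condition, lie in $L^2_kL^2_v$, and converge to $f_0$ in
$(L^1_k\cap L^{p_0}_k)L^2_v$. By the Lipschitz dependence on the data, we may assume
that $\|f_0\|_2<\infty$. Then \eqref{Xr} with $r=2$ and Plancherel's theorem give
\[
f\in C([0,T];L^2_{x,v})\cap L^2((0,T)\times\R^3_x;V).
\]
Also $\sup_{t,x}\|f\|\le C\delta_1$, and $\Lambda(t)=\sup_x\|f(t,x)\|_D$ belongs to
$L^2(0,T)$ by \eqref{tri2}. In particular $\CQ f\in L^2((0,T)\times\R^3_x;V')$.

\smallskip
\noindent\textbf{Step 2: The chain rule.}
Let $g=(\mu^{1/2}+f)^-$, so that $0\le g\le|f|$. For real $y$, the function
$\xi\mapsto(e^\xi+y)^-$ takes values in $[0,|y|]$ and is $|y|$-Lipschitz. Moreover
$|\log\mu(v')-\log\mu(v)|=\frac12\big||u'|^2-|u|^2\big|\le d(|u|+d)$. Therefore
\[
|g(v')-g(v)|\le|f(v')-f(v)|+C\jap u\min\{1,d\}\,|f(v)|,
\]
and \eqref{kernel} gives $\|g\|_D\lesssim\|f\|_D$. We claim that
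\begin{equation}\label{chain}
\frac12\frac d{dt}\|g\|_{L^2_{x,v}}^2=-\int(\CQ f,g)\,dx .
\end{equation}
Mollify the equation in $(t,x)$ to get
$(\pa_t+v\cdot\nabla_x)f_n=(\CQ f)_n$, and test with $-\zeta_Rg_n$, where
$g_n=(\mu^{1/2}+f_n)^-$. The transport term integrates to zero. Let $R\to\infty$ and
then $n\to\infty$. Locally in time, $(\CQ f)_n\to\CQ f$ strongly in $L^2_{t,x}V'$,
while $g_n\to g$ strongly in $L^2_{t,x,v}$ and weakly in $L^2_{t,x}V$. This proves
\eqref{chain}.

\smallskip
\noindent\textbf{Step 3: The sign.}
For every real $h\in V$,
\begin{equation}\label{sign}
(\Ga(h^+,h^+),h^-)\ge0 .
\end{equation}
To see this, take $h_n\in C_c^\infty$ converging to $h$ in $V$ and almost everywhere.
Take smooth $1$-Lipschitz functions $\beta_n\ge0$ that vanish on $(-\infty,0]$ and
converge uniformly to $y^+$. The functions $\beta_n(\pm h_n)\in C_c^\infty$ are
non-negative with product zero, so the inequality for them is clear from \eqref{weak}.
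Their increments are dominated by those of $h_n$. They therefore converge to $h^\pm$
in $V$ by the generalized dominated convergence theorem, and \eqref{K4} gives
\eqref{sign}.

For $h=\mu^{1/2}+f$ we have $h^+=\mu^{1/2}+f+g$, so \eqref{sign} reads
$(\CQ(f+g),g)\ge0$. Since $|f+g|\le|f|$, \eqref{K1} and \eqref{K4} yield
\begin{align*}
-(\CQ f,g)&\le(\CQ(f+g)-\CQ f,g)\\
&=-(Lg,g)+(\Ga(f+g,g),g)+(\Ga(g,f),g)\\
&\le-(c-C\delta_1)\|g\|_D^2+C\|g\|^2+C\Lambda\|g\|\,\|g\|_D\\
&\le C(1+\Lambda^2)\|g\|^2 .
\end{align*}
As $g(0)=0$, \eqref{chain} and Gronwall's inequality give $g\equiv0$.
\end{proof}

\end{document}
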